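# Noble gases in high-pressure silicate liquids: Thermodynamic limits on the solubility drop.

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Some diamond anvil cell experiments indicate that the solubility of Ar and He in silicate melts collapses over a narrow pressure interval, whereas most simulations give a broad maximum. Each simulation, however, concerns one force field and a few state points. We show that the width of the maximum has a lower limit that is independent of the force field, and derive three inequalities.

(i) For any equilibrium solution, the product of the solubility and the osmotic coefficient cannot bend downward faster than the compressibilities of the pure melt and the pure gas allow.

(ii) Under Henry's law, the solubility near a maximum $N_1$ at $P_1$ stays above $N_1\cos^2[(P-P_1)/\ell]$. Here $\ell^2=2N_1RT/b$, and $b$ bounds the volume lost per unit pressure by the separated melt and gas. A companion inequality requires only the total volume change. Both have the best possible constants and extend to a class of nonideal solutions.

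(iii) A limit independent of the gas content holds whenever a cell of given size suffices to describe the solvation of one atom.

With representative equations of state and Henry's law, a tenfold decrease requires at least 19 kbar for Ar in silica and 21 kbar for He in a chondritic melt. For Ar in olivine it requires 12 kbar if a cell of 100 ions gives the solubility to about 10%. A counterexample shows that the equations of state alone cannot exclude a drop.

# 1. Introduction

The noble gas inventory of a magma ocean, and the gas extracted from the mantle by deep partial melting, depend on how much gas a compressed silicate liquid can hold. A sharp loss of solubility at some pressure would define a depth below which melts cease to be efficient carriers of these tracers.

The experimental record is contradictory. In laser heated diamond anvil cells, the Ar content of molten silica rises to nearly 5 wt% at 50 kbar and then falls below 1 wt% (Chamorro-Perez et al., 1996). Similar drops, of about an order of magnitude, were reported for olivine and, at higher pressure, for Al-bearing melts (Chamorro-Perez et al., 1998; Bouhifd and Jephcoat, 2006; Bouhifd et al., 2008). For He in a chondritic melt, the content falls from 0.20-0.30 wt% to 0.02-0.07 wt% near 80-90 kbar (Bouhifd et al., 2013, as summarized by Gupta and Deng, 2026). In contrast, Niwa et al. (2013) did not recover the drop at 50 kbar in silica.

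On the theoretical side, a model based on interstitial voids gave qualitative support to the drop (Zhang et al., 2010), while a hard sphere theory did not (Sarda and Guillot, 2005; Guillot and Sarda, 2006). Guillot and Sator (2012) applied the test particle method (TPM) to silica, rhyolite, mid-ocean ridge basalt (MORB) and olivine, and found a broad maximum in every case. Their sampling became unreliable above about 50 kbar for Xe and 150 kbar for Ar. Potentials trained on electronic structure calculations have since led to the same picture (Wang et al., 2023), most recently for He in MgSiO₃ up to 1.4 Mbar (Gupta and Deng, 2026). These studies show that particular models have no drop at the sampled states. They leave open whether a real melt could produce one through a structural change that the models miss.

The present study addresses this question without a force field. The slope of a solubility curve is set by the difference between the partial molar volume of the solute and the molar volume of the fluid (Krichevsky and Kasarnovsky, 1935). A drop therefore requires the solute to swell under compression. If it swells too fast, the solution as a whole acquires a negative compressibility. The stability condition involved is classical (Callen, 1985), and the argument of section 3.3 is related to the rounding of phase transitions in finite systems (Imry, 1980). To our knowledge, the resulting limits on solubility curves are new.

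# 2. Method of calculation

## 2.1 Solubility and mechanical stability

Consider a closed system at temperature $T$, made of one gram of silicate and $N$ moles of noble gas, with equilibrium Gibbs energy $G(P,N)$. As in the TPM calculations, the fluid that separates at saturation is taken to be the pure gas, with chemical potential $\mu_g(P)$ and molar volume $v_g$. The gas-free melt has Gibbs energy $G_m(P)=G(P,0)$ and specific volume $V_m$. Primes denote derivatives. We define the compliances

$$C_m=-V_m'=-G_m'',\qquad C_g=-v_g'=-\mu_g''. \tag{1}$$

For any Hamiltonian, the isobaric partition function gives

$$\frac{\partial^2G}{\partial P^2}=-\frac{\langle(V-\langle V\rangle)^2\rangle}{k_BT}\le 0. \tag{2}$$

Thus $G$ is concave in $P$, a property that survives the macroscopic limit and any phase transition. It is also convex in $N$.

The solubility $N_s(P)$ is the gas content at which $\mu=\partial G/\partial N$ reaches $\mu_g$. The corresponding weight fraction is $X_W=M_gN_s/(1+M_gN_s)$, with $M_g$ the molar mass of the gas. Saturation maximizes the free energy released on mixing,

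$$\Pi(P)=\max_N\,[\,G_m(P)+N\mu_g(P)-G(P,N)\,]. \tag{3}$$

An integration by parts gives

$$\Pi=\int_0^{N_s}(\mu_g-\mu)\,dN=\int_{-\infty}^{\mu_g}N\,d\mu\equiv\phi\,N_sRT. \tag{4}$$

The quantity $\phi$ is the osmotic coefficient. It equals 1 under Henry's law, exceeds 1 when solute atoms compete for sites, and is below 1 when they attract each other.

In what follows, $P_1$ is a reference pressure with solubility $N_1$. A drop by a factor $q>1$ over a width $\Delta$ means that the solubility is $N_2=N_1/q$ at $P_2=P_1+\Delta$. The compliance of the separated components is

$$B(P)=C_m(P)+N_1C_g(P). \tag{5}$$

On the pressure interval under discussion, $b$ denotes an upper bound of $B$, and $D=\int B\,dP$ is the total volume lost by the separated components. Any volume discontinuity is included in $D$.

## 2.2 Solution models and test particle method

Stronger results hold when the partial molar volume of the gas does not depend on its concentration, that is when

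$$G=G_m(P)+N\mu^*(P)+g(N)\qquad\text{for } 0\le N\le N_s(P). \tag{6}$$

The functions are assumed twice continuously differentiable (for $N>0$), with $Ng''\ge\Gamma RT$ for a constant $\Gamma>0$. The pressure dependence of $\mu^*$ is arbitrary.

Henry's law corresponds to $g=RT(N\ln N-N)$ and $\Gamma=1$, and is the law used to convert TPM results into solubilities. Eq.6 also covers stable solutions obeying the equation of Krichevsky and Ilinskaya (1945), and Langmuir filling of a fixed number of sites.

For the third result, consider a periodic sample of gas-free melt of mass $M_s$ in the isobaric ensemble. Insert $j$ test atoms at fixed reduced coordinates, with total insertion energy $\Psi$, and define

$$N_c(P)=\frac{\rho_g}{\gamma_gM_s}\,\big\langle V^je^{-\Psi/k_BT}\big\rangle^{1/j}. \tag{7}$$

Here $\rho_g$ is the molar density of the fluid and $\gamma_g=e^{-\mu_g^{ex}/RT}$, where $\mu_g^{ex}$ is its excess chemical potential.

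For $j=1$, Eq.7 is the isobaric form (Widom, 1963; Frenkel and Smit, 2002) of the solubility evaluated by Guillot and Sator (2012). For large $j$ it describes an array of well separated atoms in a macroscopic melt. In both cases $\mathcal M$ denotes the mass of silicate per mole of inserted atoms.

## 2.3 Input data

No simulation is performed here. Numerical values are obtained by inserting the following estimates into closed formulas.

For the melts we use a Murnaghan equation of state, with bulk modulus $K=K_0+4P$. The values of $K_0$ are the lowest of the ranges quoted by Guillot and Sator (2012): 130 kbar for silica and 200 kbar for ultrabasic liquids. The zero-pressure densities are taken as 2.2 and 2.6 g/cm³, respectively. For MORB we adopt $C_m=0.5\times10^{-3}$ cm³ g⁻¹ kbar⁻¹, slightly above the mean value measured between 100 and 150 kbar (Ohtani and Maeda, 2001).

For the fluids we assume a bulk modulus larger than $P$, so that $C_g\le v_g/P$. We take $v_g\le30$ cm³/mol for Ar and $v_g\le10$ cm³/mol for He.

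Compliances are evaluated 10 kbar below the reported drop, rounded upward, and assumed not to exceed these values at higher pressure (Table 1).

# 3. Results and Discussion

## 3.1 Solutions of arbitrary nonideality

The first result requires nothing beyond the equilibrium described in section 2.1.

**Bound I.** *For any $P_0<P_1<P_2$, with $\Pi_i=\Pi(P_i)$,*

$$\frac{\Pi_1-\Pi_0}{P_1-P_0}+\frac{\Pi_1-\Pi_2}{P_2-P_1}\le\min\Big\{D,\ \frac b2(P_2-P_0)\Big\}. \tag{8}$$

*If $\Pi$ has a local maximum at $P_1$, then, with $b$ and $D$ taken on $[P_1,P_2]$,*

$$N_1RT\,(\phi_1-\phi_2/q)\le\min\{D\Delta,\ b\Delta^2/2\}. \tag{9}$$

The proof is given in Appendix A. The left side of Eq.9 is the free energy of mixing lost during the drop. It cannot exceed an elastic energy computed from the pure components.

The osmotic coefficient enters only at the two ends of the drop. In between, the melt may change its coordination, close its voids, bond to the gas or undergo a first order transition.

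Appendix A also shows that $\phi$ cannot be eliminated. There is a stable model whose gas-free melt is perfectly smooth and whose solubility jumps down by any prescribed factor $q$. In that model the dissolved gas stabilizes a structure of its own, and $\phi=1/q$ just before the jump. Some information on the solution is therefore necessary to exclude a drop.

## 3.2 Shape of the solubility maximum

Under Henry's law, $\mu^*=\mu_g-RT\ln N_s$. The compliance of the saturated melt at fixed gas content is then

$$C_s=C_m+N_sC_g+RT\,N_s\,(\ln N_s)''. \tag{10}$$

A solubility curve that bends downward too sharply makes $C_s$ negative. Conversely, every smooth positive curve with $C_s\ge0$ derives from a stable Gibbs energy (Appendix B). Hence $C_s\ge0$ is the complete restriction that isothermal stability places on such a curve. Its integration, extended to Eq.6, gives the central result.

**Bound II.** *Let Eq.6 hold on an interval in which the solubility is largest at an interior point $P_1$, and set $\ell=(2\Gamma N_1RT/b)^{1/2}$. Within this interval,*

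$$N_s(P)\ge N_1\cos^2\frac{P-P_1}{\ell}\qquad\text{for }|P-P_1|\le\frac{\pi\ell}{2}. \tag{11}$$

*A drop by a factor $q$ therefore has a width*

$$\Delta\ge\ell\arccos q^{-1/2}. \tag{12}$$

*Moreover, however the compression is distributed between $P_1$ and $P_2$,*

$$D\,\Delta\ge\Gamma N_1RT\,\Phi(q),\qquad \Phi(q)=\begin{cases}\ln q, & q\le e,\\[2pt] \big(2-\sqrt{e/q}\,\big)^2, & q\ge e.\end{cases} \tag{13}$$

*Under Henry's law, neither Eq.11 nor Eq.13 can be improved for any $q$.*

The proof is given in Appendix B. Eq.11 makes the notion of a broad maximum quantitative: the full width at half height is at least $\pi\ell/2$. The maximum must be broader when the gas is more soluble and when the melt is stiffer.

Eq.13 addresses the structural explanations of the drop. It allows an arbitrarily steep collapse of the network, and specifies how much volume that collapse must remove.

The position of the maximum need not be known. Take three measurements at $P_0<P_1<P_2$, of which the middle one is the largest. Then

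$$P_2-P_0\ge\ell\,\Big(\arccos\sqrt{N_0/N_1}+\arccos\sqrt{N_2/N_1}\Big), \tag{14}$$

where $b=\max C_m+N_1\max C_g$ on $[P_0,P_2]$. To see this, apply Eq.12 on each side of the true maximum. Both $\ell$ and the two angles increase with the height of that maximum, which is at least $N_1$.

## 3.3 Sparingly soluble gases

The preceding limits weaken as $N_1^{1/2}$, because a few solute atoms have little effect on the compressibility of a large mass of melt. For trace contents, the relevant mass is the one needed to solvate a single atom.

**Bound III.** *For any Hamiltonian, the solubility defined by Eq.7 satisfies*

$$(\ln N_c)''\ge-\frac{\mathcal MC_m+C_g}{RT}, \tag{15}$$

*where $C_m$ refers to the gas-free sample. Let $A$ be an upper bound of $(\mathcal MC_m+C_g)/RT$ on $[P_1-a,P_2]$, with $a=2(\varepsilon/A)^{1/2}$. Suppose that on this interval $N_s\le N_1$, and that $\ln(N_s/N_c)$ lies within $\varepsilon>0$ of some linear function of $P$. Then*

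$$\Delta\ge\sqrt{2/A}\,\Big(\sqrt{\ln q}-\sqrt{2\varepsilon}\Big). \tag{16}$$

The proof is given in Appendix C. Eq.15 is unconditional and applies in particular to the exact interatomic forces.

The hypothesis leading to Eq.16 concerns the finite size error and the departure from Henry's law. It is not proved here. It can be tested by varying the cell size, and any error in $\ln N_c$ that is constant or linear in pressure is harmless.

The nature of the gas enters the limit only through $C_g$ and $\varepsilon$. Thus Eq.16 applies equally to Xe at pressures where test particle sampling fails. We use $\varepsilon=0.1$ and $\mathcal M=2100$ g/mol, which corresponds to about 100 ions, or a cube of side close to 1 nm.

## 3.4 Comparison with the reported solubility drops

Table 1 lists the minimum widths of a tenfold decrease.

For Ar in silica, Henry's law requires at least 19 kbar. A solubility of 5 wt% at a maximum near 50 kbar cannot fall to a tenth of that value before about 70 kbar, and a fivefold decrease already requires 17 kbar. Even with the zero-pressure compliance ($3.5\times10^{-3}$ cm³ g⁻¹ kbar⁻¹), the tenfold limit is 14 kbar.

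A network collapse is an unlikely way around this result. By Eq.13, a tenfold drop within 10 kbar requires $D\ge0.062$ cm³/g, of which the gas supplies at most 0.010 cm³/g. The gas-free liquid would have to lose 14% of its volume over those 10 kbar, and would end up denser than coesite.

For He in the chondritic melt, take the least demanding reading of the reported values, from 0.20 to 0.07 wt%. This decrease requires more than 15 kbar by Bound II. It requires more than 13 kbar by Bound I if $\phi=1$ at its two ends only. Under these conditions, a drop confined to the interval 80-90 kbar cannot be an equilibrium property of the melt.

For Ar in olivine the gas content is low, and Bound II gives only 5 kbar. Bound III raises the limit to 12 kbar. It gives 18 kbar for the drop anticipated near 140 kbar in basalt.

The remaining possibility of strong nonideality can be checked experimentally. For Ar in silica, a tenfold drop within 5 kbar with $\phi_2=1$ implies $\phi_1\lesssim0.2$ by Eq.9. Since $N$ increases with $\mu$, Eq.4 shows that dividing the fugacity by $r$ at $P_1$ leaves at most $\phi_1N_1/\ln r$ in solution. Halving the Ar fugacity would then leave at most 29% of the gas, instead of 50% under Henry's law. Without such an anomaly, a narrow drop points to causes outside melt-fluid equilibrium, such as crystallization or the gas loss on quenching suggested by Wang et al. (2023).

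These conclusions have three limitations. First, the inequalities do not locate the maximum, and they permit a decline spread over several tens of kbar. The simulated curves lie well within them. Second, the numerical limits depend on the adopted compliances, although doubling these reduces the widths from Bounds I and II by only 29%. Third, we have used summary values of the experiments and have not reanalysed individual runs, for which Eqs.8 and 14 are the appropriate tests.

**Appendix A**

*Proof of Bound I*

For a function $h(P)$, define

$$\delta[h]=\frac{h(P_1)-h(P_0)}{P_1-P_0}+\frac{h(P_1)-h(P_2)}{P_2-P_1}=-\int_{P_0}^{P_2}\Lambda\,h''\,dP. \tag{A1}$$

Here $\Lambda$ is the piecewise linear function equal to 1 at $P_1$ and to 0 at $P_0$ and $P_2$. The second equality follows by integration by parts. For a concave $h$ it holds with $h''$ understood as a measure, and $\delta[h]\ge0$.

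Let $f=G_m+N_1\mu_g$, so that $f''=-B$. Choosing $N=N_1$ in Eq.3 gives

$$\Pi(P)\ge f(P)-G(P,N_1), \tag{A2}$$

with equality at $P_1$. The values at $P_0$ and $P_2$ enter $\delta$ with negative signs, and $G(P,N_1)$ is concave by Eq.2. Therefore

$$\delta[\Pi]\le\delta[f]-\delta[G(\cdot,N_1)]\le\int\Lambda B\,dP. \tag{A3}$$

Eq.8 follows from $0\le\Lambda\le1$ and $\int\Lambda\,dP=(P_2-P_0)/2$.

If $\Pi$ has a local maximum at $P_1$, the first term of Eq.8 is nonnegative for $P_0$ close to $P_1$. Discarding it and letting $P_0\to P_1$ gives Eq.9.

*Nonisothermal paths*

The function $G$ is jointly concave in $P$ and $T$. The proof is thus unchanged along any line $T=T_1+\lambda(P-P_1)$, with $\Pi$ evaluated at the local temperature. Each compliance $C$ is replaced by $C-2\lambda(\partial V/\partial T)_P+\lambda^2c_P/T$, where $c_P$ is the corresponding heat capacity. For silica, with $\lambda=10$ K/kbar and $c_P=1.4$ J g⁻¹ K⁻¹, the last term increases $b$ by about a quarter.

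*A discontinuous solubility with a smooth gas-free melt*

We use a two-structure construction familiar from adsorption in flexible solids (Coudert et al., 2008). Let $G_m$ be smooth and concave, and let $\mu^*$ and $u$ be linear in $P$. Consider two melt structures with

$$G_\alpha=G_m+N\mu^*+RT(N\ln N-N),\qquad G_\beta=G_\alpha-NRT\ln q+u. \tag{A4}$$

Both are concave in $P$. The equilibrium Gibbs energy is the minimum over all partitions of matter among $\alpha$, $\beta$ and the fluid. It is therefore concave in $P$ and convex in $N$.

Where $u>0$, the gas-free melt remains in state $\alpha$. Writing $N_\alpha=e^{(\mu_g-\mu^*)/RT}$, Eq.3 gives

$$\Pi=\max\{RTN_\alpha,\ qRTN_\alpha-u\}. \tag{A5}$$

Fix a pressure $P_t$. Give $\mu^*$ the slope $v_g(P_t)$, so that $N_\alpha'(P_t)=0$, and set $u=(q-1)RTN_\alpha(P_t)+\eta(P-P_t)$ with $\eta>0$.

Near $P_t$ we have $u>0$. The second entry of Eq.A5 is the larger below $P_t$ and the smaller above it. The solubility thus jumps from $qN_\alpha$ to $N_\alpha$ while $\Pi$ remains continuous, and $\phi\to1/q$ from the low-pressure side.

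**Appendix B**

*The differential inequality*

For $N<N_s(P)$, Eqs.2 and 6 give $N\mu^{*\prime\prime}\le C_m$. By continuity this also holds at $N=N_s$. Using the saturation condition $\mu^*+g'(N_s)=\mu_g$, define

$$\tau(P)=\frac{g'(N_1)-g'(N_s)}{\Gamma RT}=\frac{g'(N_1)+\mu^*-\mu_g}{\Gamma RT}. \tag{B1}$$

Since $g''\ge\Gamma RT/N$ and $N_s\le N_1$, we have

$$\tau\ge\ln(N_1/N_s)\ge0,\qquad\tau(P_1)=\tau'(P_1)=0. \tag{B2}$$

Differentiating Eq.B1 twice gives

$$\Gamma RTN_s\tau''=N_s\mu^{*\prime\prime}+N_sC_g\le B.$$

Put $E=\Gamma N_1RT$. Then

$$E\,e^{-\tau}\tau''\le B. \tag{B3}$$

Indeed, where $\tau''>0$ this follows from $N_s\ge N_1e^{-\tau}$, and elsewhere it follows from $B\ge0$.

*Proof of Eq.11*

By symmetry it suffices to treat $P>P_1$. Eq.B3 gives $\tau''\le(2/\ell^2)e^\tau$. The case of equality is the one-dimensional Poisson-Boltzmann equation, and we use its standard first integral.

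At a point where $\tau'>0$, multiply the inequality by $\tau'$ and integrate from the last preceding zero of $\tau'$. Since $\tau\ge0$ at that zero,

$$\tau'\le\frac2\ell\,(e^\tau-1)^{1/2}. \tag{B4}$$

This is also true where $\tau'\le0$.

Let $\theta=\arccos e^{-\tau/2}$. Wherever $\tau>0$,

$$\theta'=\frac{\tau'}{2(e^\tau-1)^{1/2}}\le\frac1\ell.$$

Integrating from the last preceding zero of $\tau$ gives $\theta\le(P-P_1)/\ell$. As $N_s\ge N_1\cos^2\theta$, Eqs.11 and 12 follow.

*Proof of Eq.13*

Let $S(P)$ be the maximum of $\tau'$ on $[P_1,P]$, and let $\sigma(P)=\int_{P_1}^PS\,dP$. Then $S$ is nondecreasing and Lipschitz, with $S(P_1)=0$ and $\sigma\ge\tau$. Moreover $S'\le\max(\tau'',0)$ almost everywhere. Hence $Ee^{-\sigma}S'\le B$.

Put $L=\ln q$. By Eq.B2, $\sigma$ reaches $L$ at some $P_3\le P_2$. An integration by parts gives

$$\frac DE\ge\int_{P_1}^{P_3}e^{-\sigma}S'\,dP=e^{-L}S(P_3)+\int_{P_1}^{P_3}e^{-\sigma}S^2\,dP. \tag{B5}$$

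Define $w(\sigma)=1/L$ if $L\le1$, and $w(\sigma)=\max(e^{-\sigma},e^{1-L})$ if $L\ge1$. In both cases $w\ge e^{-\sigma}$ on $[0,L]$, and direct integration gives

$$\int_0^L(w-e^{-\sigma})\,d\sigma=e^{-L},\qquad\Big(\int_0^L\sqrt w\,d\sigma\Big)^2=\Phi(q). \tag{B6}$$

Since $d\sigma=S\,dP$ and $S\le S(P_3)$, the first identity implies

$$e^{-L}S(P_3)\ge\int_{P_1}^{P_3}(w-e^{-\sigma})S^2\,dP.$$

Inserting this into Eq.B5 and using the Cauchy-Schwarz inequality, we obtain

$$\frac DE\ge\int_{P_1}^{P_3}wS^2\,dP\ge\frac{\big(\int_{P_1}^{P_3}\sqrt w\,S\,dP\big)^2}{P_3-P_1}\ge\frac{\Phi(q)}{\Delta}, \tag{B7}$$

which is Eq.13.

*Converse and optimality*

Let $N_s(P)$ be positive and twice continuously differentiable, with $C_s\ge0$ in Eq.10. Define

$$G=\begin{cases}G_m+N\mu_g+RTN\,[\ln(N/N_s)-1], & N\le N_s,\\[2pt] G_m+N\mu_g-RTN_s, & N\ge N_s.\end{cases} \tag{B8}$$

This function and its first derivatives are continuous at $N=N_s$. It is convex in $N$, obeys Henry's law and saturates at $N_s$. Furthermore,

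$$-\frac{\partial^2G}{\partial P^2}=\begin{cases}(1-N/N_s)\,C_m+(N/N_s)\,C_s, & N<N_s,\\[2pt] C_s+RT\,N_s'^2/N_s+(N-N_s)\,C_g, & N>N_s.\end{cases} \tag{B9}$$

Both expressions are nonnegative, so the model is stable.

Now take the limit of a stiff fluid, $C_g=0$. For any smooth convex $\tau$, choose $N_s=N_1e^{-\tau}$ and $C_m=RTN_s\tau''$. Then $C_s=0$, and Eq.B3 is an equality with $\Gamma=1$.

The choice $\tau=-2\ln\cos[(P-P_1)/\ell]$ gives $C_m=b$ and equality in Eq.11.

For Eq.13, choose $\tau'$ proportional to $w(\tau)^{-1/2}$ above $P_1$. This slope is nondecreasing, and it is constant wherever $w>e^{-\tau}$. Round off its initial jump from zero, and its one possible corner, over vanishing pressure intervals. Every inequality in Eqs.B5 and B7 then tends to an equality.

**Appendix C**

Let $Z_j(V)$ be the configuration integral of the sample with its $j$ test atoms in place, and define

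$$Y_j(P)=\int V^jZ_j(V)\,e^{-PV/k_BT}\,dV. \tag{C1}$$

The average in Eq.7 equals $Y_j/Y_0$. Also, $RT\ln(\rho_g/\gamma_g)$ equals $\mu_g$ up to a function of $T$. Hence

$$\ln N_c=\frac{\mu_g}{RT}+\frac{\ln Y_j-\ln Y_0}{j}+\text{const}. \tag{C2}$$

The second derivative of $\ln Y_j$ is a volume variance divided by $(k_BT)^2$, and is nonnegative. That of $\ln Y_0$ is $M_sC_m/k_BT$. Since $M_s/jk_BT=\mathcal M/RT$, Eq.15 follows.

Let $z$ be $\ln N_c$ plus the linear function of Bound III. Then $z''\ge-A$ and $|z-\ln N_s|\le\varepsilon$. With $P_0=P_1-a$, it follows that

$$z(P_1)-z(P_0)\ge-2\varepsilon,\qquad z(P_1)-z(P_2)\ge\ln q-2\varepsilon.$$

Eq.A1 then gives

$$-\frac{2\varepsilon}{a}+\frac{\ln q-2\varepsilon}{\Delta}\le\delta[z]\le\frac A2\,(a+\Delta). \tag{C3}$$

For $a=2(\varepsilon/A)^{1/2}$, this becomes

$$\ln q\le\Big(\sqrt{2\varepsilon}+\Delta\sqrt{A/2}\Big)^2,$$

which is Eq.16.

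**Table 1**

Adopted inputs and minimum widths, in kbar and rounded downward, of a tenfold decrease from the maximum. $C_m$ is in $10^{-3}$ cm³ g⁻¹ kbar⁻¹ and $C_g$ in cm³ mol⁻¹ kbar⁻¹. Bound I is evaluated with $\phi_1=\phi_2=1$, Bound II with $\Gamma=1$, and Bound III with $\mathcal M=2100$ g/mol and $\varepsilon=0.1$.

| System | $T$ (K) | $P_1$ (kbar) | $X_W$ (wt%) | $C_m$ | $C_g$ | Bound I | Bound II | Bound III |
|---|---|---|---|---|---|---|---|---|
| Ar/silica | 2600 | 50 | 5 | 1.3 | 0.75 | 14 | 19 | 11 |
| He/chondrite | 2500 | 80 | 0.2 | 0.65 | 0.15 | 16 | 21 | 17 |
| Ar/olivine | 2273 | 50 | 0.2 | 0.95 | 0.75 | 4 | 5 | 12 |
| Ar/MORB | 2273 | 140 | – | 0.5 | 0.25 | – | – | 18 |
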